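\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\GN}{\mathcal{GN}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\vnotimes}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Groupoid normalisers]{Groupoid normalisers of tensor products: A direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Smith and White showed that two inclusions $B_i\subseteq M_i$ of separably acting von Neumann algebras satisfy
$$
\GN_{M_1\vnotimes M_2}(B_1\vnotimes B_2)''=\GN_{M_1}(B_1)''\vnotimes\GN_{M_2}(B_2)''
$$
whenever $B_1'\cap M_1$ is atomic and coincides with the centre of $B_1$. We give a short proof of this theorem which works directly with the matrix entries of a groupoid normaliser. It uses no automorphism groups, standard forms or comparison theory, and it does not require the second inclusion to act separably.
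\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the effect of taking tensor products on the operators which normalise a von Neumann subalgebra. The study of the unitaries $u\in M$ with $uBu^*=B$, for an inclusion $B\subseteq M$, goes back to Dixmier \cite{Dixmier}. Passing to the algebra that they generate commutes with tensor products for masas in II$_1$ factors, by work of Chifan \cite{Chifan}, and for irreducible inclusions of II$_1$ factors, by work of Smith, White and Wiggins \cite{SWW}. For more general inclusions there are counterexamples even among matrix algebras, and it is better to use the set $\GN_M(B)$ of \emph{groupoid normalisers}. These are the partial isometries $v\in M$ for which both $vBv^*$ and $v^*Bv$ are contained in $B$. One then asks when
\begin{equation}\label{Formula}
\GN_{M_1\vnotimes M_2}(B_1\vnotimes B_2)''=\GN_{M_1}(B_1)''\vnotimes\GN_{M_2}(B_2)''.
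\end{equation}

Fang, Smith, White and Wiggins \cite{FSWW} proved (\ref{Formula}) for finite algebras with separable preduals such that $B_i'\cap M_i\subseteq B_i$ for $i=1,2$. Outside the finite setting, the main result of Fang, Smith and White \cite[Theorem 4.6]{FSW} gives (\ref{Formula}) for separably acting algebras when $B_1'\cap M_1$ equals the centre $Z(B_1)$ and is atomic, with no relative commutant condition on $B_2\subseteq M_2$. Neither half of the hypothesis on $B_1'\cap M_1$ can simply be deleted, as is shown by \cite[Example 1.1]{FSWW} and \cite[Example 1.2]{FSW}.

The argument of \cite{FSW}, which develops Fang's work on complete singularity \cite{Fang}, first identifies $\GN_M(B)'$ with the fixed points of those automorphisms of $B'$ that act trivially on $M'$. To do so it passes to properly infinite algebras, uses comparison of projections and a maximality argument to replace groupoid normalisers by unitary ones, and implements automorphisms in a standard form. Five further lemmas, in which stabilisation and standard forms are needed again, then lead to the theorem.

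Here we obtain the same result (Theorem \ref{Main}) without any of this machinery, and we remove the separability assumption on $M_2$. The proof rests on two observations.
\begin{itemize}
\item[{\rm (1)}] An operator in $M$ which normalises $B$ also normalises the algebra generated by $B$ and $M'$. Under the hypothesis of the theorem, it follows that a groupoid normaliser of $B_1\vnotimes B_2$, once cut on each side by a minimal projection of $Z(B_1)$, gives an operator $x$ normalising the much larger algebra $\mathbb B(H_1)\vnotimes B_2$.
\item[{\rm (2)}] Such an $x$ can be moved into $M_1\vnotimes B_2$ by multiplying it by the adjoint of any one of its own matrix entries, and these products are enough to locate $x$.
\end{itemize}
This leaves only the case $B_2=M_2$, where (1) reduces the problem to a disintegration over an abelian algebra.

Several ingredients have antecedents. Observation (1) is a spatial counterpart of the fact, exploited in \cite[Section 4]{Fang} and \cite[Section 4]{FSW}, that an automorphism of $B'$ fixing $M'$ preserves the relevant relative commutants. Matrix entries of normalisers are examined in \cite[Lemma 2.8]{Fang} and \cite[Lemma 3.1]{FSW}, and slices in \cite[Lemma 5.3]{FSW}. The cutting by minimal central projections comes from \cite[Lemma 4.5]{FSW}. Observation (2) takes the place of \cite[Lemma 4.4]{FSW}, where a correcting partial isometry is extracted from a standard form. None of these results is assumed below.

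Section \ref{Prelim} lists the textbook facts that we use and proves two elementary lemmas, and Section \ref{Tensor} contains the proof of the theorem. Inclusions are always unital, and results from \cite{Fang} and \cite{FSW} are numbered as in their arXiv versions.

\section{Preliminaries}\label{Prelim}

We write $P\vee Q$ for the von Neumann algebra generated by $P$ and $Q$, so that $P\vee Q=(P'\cap Q')'$, and $[x,y]$ for $xy-yx$. We use the following standard facts from \cite[Sections III.1, IV.5 and IV.7]{Takesaki}.
\begin{itemize}
\item[{\rm (a)}] (Tomita's commutation theorem.) An operator belongs to $P\vnotimes Q$ if and only if it commutes with $P'\otimes 1$ and with $1\otimes Q'$.
\item[{\rm (b)}] An abelian von Neumann algebra with a cyclic unit vector $\xi$ is unitarily equivalent to $L^\infty(X,\mu)$ acting on $L^2(X,\mu)$, for a Radon probability measure $\mu$ on a compact space $X$.
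\item[{\rm (c)}] If $H$ is separable, then every operator $w$ on $H\otimes L^2(X,\mu)$ commuting with $1\otimes L^\infty(X,\mu)$ is given by a bounded measurable field $t\mapsto w(t)\in\mathbb B(H)$. The field is unique up to null sets, and sums, products and adjoints are computed pointwise.
\end{itemize}

It is convenient not to insist on partial isometries. For a von Neumann algebra $B\subseteq\mathbb B(H)$, put
\begin{equation}
\Sn(B)=\{x\in\mathbb B(H): xBx^*\subseteq B\text{ and }x^*Bx\subseteq B\}.
\end{equation}
This set contains $B$ and is closed under products and adjoints; see \cite{KT} for a general study of such operators. By weak continuity, its two defining conditions need only be checked on a set with weakly dense span in $B$. Our first lemma is known (\cite[Lemma 2.11]{Fang}, \cite[Proposition 2.1]{FSW}; see also \cite[Section 2]{BG}), and we include the proof for completeness.

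\begin{lemma}\label{Polar}
For any inclusion $B\subseteq M$, we have $M\cap\Sn(B)\subseteq\GN_M(B)''$.
\end{lemma}
\begin{proof}
Let $x\in M\cap\Sn(B)$ have polar decomposition $x=v|x|$. Then $|x|\in B$, since $x^*x\in B$. The contractions $x(|x|+1/n)^{-1}$ therefore lie in $\Sn(B)$, and they converge $^*$-strongly to $v$. Hence $v\in\GN_M(B)$. As $\GN_M(B)$ contains the unitaries of $B$, both $v$ and $|x|$ belong to $\GN_M(B)''$.
\end{proof}

The second lemma allows us to enlarge the algebra being normalised.

\begin{lemma}\label{Enlarge}
Let $x\in\Sn(B)$, and let $C$ be a von Neumann algebra commuting with $B$ and with $x$. Then $x\in\Sn(B\vee C)$.
\end{lemma}
\begin{proof}
The products $bc$, with $b\in B$ and $c\in C$, have weakly dense span in $B\vee C$. They satisfy $x(bc)x^*=(xbx^*)c$ and $x^*(bc)x=(x^*bx)c$, and both of these operators lie in $B\vee C$.
\end{proof}

\section{Normalisers of tensor product inclusions}\label{Tensor}

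We first treat the case in which the second inclusion is trivial. For separably acting $L$ this is \cite[Lemma 4.2]{FSW}, which is deduced there from the fixed point description of $\GN_M(B)'$. The disintegration below follows \cite[Lemma 4.1]{Fang}, which is in turn modelled on an argument of Str\u{a}til\u{a} and Zsid\'o \cite[Lemma 6.6]{SZ}.

\begin{lemma}\label{Trivial}
Let $B\subseteq M$ act on a separable Hilbert space $H$, and let $L$ be a von Neumann algebra on any Hilbert space $K$. If $y\in M\vnotimes L$ lies in $\Sn(B\vnotimes L)$, then $y$ commutes with $\GN_M(B)'\otimes 1$.
\end{lemma}
\begin{proof}
Write $Z=L\cap L'$, so that $L\vee L'=Z'$. Lemma \ref{Enlarge}, with $C=1\otimes L'$, gives $y\in\Sn(B\vnotimes Z')$. Fix a unit vector $\xi\in K$, let $e\in Z'$ be the projection onto $\overline{Z\xi}$, and set $w=(1\otimes e)y(1\otimes e)$. Then $w\in\Sn(B\vnotimes Z')$, and $w$ commutes with $M'\otimes 1$ and with $1\otimes Z$.

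Use (b) to identify $Ze$ with $L^\infty(X,\mu)$ acting on $eK=L^2(X,\mu)$. By (c), the restriction of $w$ to $H\otimes eK$ is given by a field $w(t)$. For each choice of $m'\in M'$, $b\in B$ and $b'\in B'$, we have
\begin{equation}\label{AE}
[w(t),m']=[w(t)bw(t)^*,b']=[w(t)^*bw(t),b']=0
\end{equation}
almost everywhere. Since $H$ is separable, the unit balls of $M'$, $B$ and $B'$ have countable weakly dense subsets. The commutators in (\ref{AE}) are separately weakly continuous in $m'$, $b$ and $b'$, so off a single null set (\ref{AE}) holds for all choices at once. Thus, for almost every $t$, we have $w(t)\in M\cap\Sn(B)$, and so $w(t)\in\GN_M(B)''$ by Lemma \ref{Polar}.

Consequently $w$ commutes with $z\otimes 1$ for each $z\in\GN_M(B)'$. As $e\xi=\xi$, this gives
\begin{equation}
\langle[z\otimes 1,y](\eta\otimes\xi),\zeta\otimes\xi\rangle=0,\quad \eta,\zeta\in H.
\end{equation}
The unit vector $\xi$ was arbitrary, so $[z\otimes 1,y]=0$ by polarisation.
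\end{proof}

We are now ready for the theorem. When $M_2$ also acts separably, it is exactly \cite[Theorem 4.6]{FSW}.

\begin{theorem}\label{Main}
Suppose that $B_1\subseteq M_1$ is an inclusion of separably acting von Neumann algebras, and that $B_1'\cap M_1$ is atomic and equal to $Z(B_1)$. Then every inclusion $B_2\subseteq M_2$ of von Neumann algebras satisfies
\begin{equation}
\GN_{M_1\vnotimes M_2}(B_1\vnotimes B_2)''=\GN_{M_1}(B_1)''\vnotimes\GN_{M_2}(B_2)''.
\end{equation}
\end{theorem}
\begin{proof}
Let $M_i$ act on $H_i$, with $H_1$ separable, and write $N_i=\GN_{M_i}(B_i)''$ and $B=B_1\vnotimes B_2$. If $v_i\in\GN_{M_i}(B_i)$, then $v_1\otimes 1$ and $1\otimes v_2$ are groupoid normalisers of $B$, which gives the containment from right to left. For the converse, take $v\in\GN_{M_1\vnotimes M_2}(B)$. The minimal projections of $Z(B_1)$ sum to $1$, so it is enough to show that
\begin{equation}
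x=(q\otimes 1)v(p\otimes 1)
\end{equation}
belongs to $N_1\vnotimes N_2$ for any two such projections $p$ and $q$. By (a), we must check that $x$ commutes with $1\otimes N_2'$ and with $N_1'\otimes 1$.

We have $x\in\Sn(B)$ and $B_1\vee M_1'=(B_1'\cap M_1)'=Z(B_1)'$. Hence Lemma \ref{Enlarge}, with $C=M_1'\otimes 1$, gives $x\in\Sn(Z(B_1)'\vnotimes B_2)$. Since $Z(B_1)$ acts by scalars on $pH_1$ and on $qH_1$, the operators $pTp$ and $qTq$ lie in $Z(B_1)'$ for every $T\in\mathbb B(H_1)$. For $b\in B_2$, it follows that both
\begin{equation}
x(T\otimes b)x^*=x(pTp\otimes b)x^*\quad\text{and}\quad x^*(T\otimes b)x=x^*(qTq\otimes b)x
\end{equation}
lie in $\mathbb B(H_1)\vnotimes B_2$. Use an orthonormal basis of $H_1$ to write $x$ as a matrix $(x_{i,j})$ over $M_2$. Letting $T$ run through the matrix units and reading off entries, we obtain
\begin{equation}\label{Entries}
x_{i,j}B_2x_{k,l}^*\subseteq B_2\quad\text{and}\quad x_{i,j}^*B_2x_{k,l}\subseteq B_2
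\end{equation}
for all $i,j,k,l$. In particular $x_{i,j}\in M_2\cap\Sn(B_2)$, so every entry of $x$ lies in $N_2$ by Lemma \ref{Polar}. Thus $x$ commutes with $1\otimes N_2'$.

Now take $z\in N_1'$ and put $d=[z\otimes 1,x]$. Fix $i$ and $j$, and consider
\begin{equation}
y=(1\otimes x_{i,j}^*)x\in M_1\vnotimes M_2.
\end{equation}
Both factors lie in $\Sn(B)$, so $y\in\Sn(B)$. The entries $x_{i,j}^*x_{k,l}$ of $y$ lie in $B_2$ by (\ref{Entries}), so $y\in M_1\vnotimes B_2$ by (a). Lemma \ref{Trivial} therefore applies with $L=B_2$, and yields
\begin{equation}\label{Kill}
(1\otimes x_{i,j}^*)d=[z\otimes 1,y]=0.
\end{equation}
Let $R\subseteq H_2$ be the closed span of the ranges of all the $x_{i,j}$. Since (\ref{Kill}) holds for every $i$ and $j$, the range of $d$ is orthogonal to $H_1\otimes R$. On the other hand, $H_1\otimes R$ contains the range of $x$ and is invariant under $z\otimes 1$, so it contains the range of $d=(z\otimes 1)x-x(z\otimes 1)$. Hence $d=0$, and $x$ commutes with $N_1'\otimes 1$, as required.
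\end{proof}

\end{document}
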